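\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=*}

\newcommand{\SFour}{\ensuremath{\mathrm{S4}}}
\newcommand{\SFourTwo}{\ensuremath{\mathrm{S4.2}}}
\newcommand{\SFourTwoOne}{\ensuremath{\mathrm{S4.2.1}}}
\newcommand{\SFive}{\ensuremath{\mathrm{S5}}}
\newcommand{\GrzTwo}{\ensuremath{\mathrm{Grz.2}}}
\newcommand{\Grid}{\mathrm{Grid}}
\newcommand{\Bool}{\mathrm{Bool}}
\newcommand{\PreBool}{\mathrm{PreBool}}
\newcommand{\Lollipop}{\mathrm{Lollipop}}
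\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\See}{\mathrm{See}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\Valsent}{\mathrm{Val}^{\mathrm{sent}}}
\newcommand{\LOemb}{\mathrm{LO}^{\mathrm{emb}}}
\newcommand{\LOmon}{\mathrm{LO}^{\mathrm{mon}}}
\newcommand{\LOcond}{\mathrm{LO}^{\mathrm{cond}}}
\newcommand{\LOend}{\mathrm{LO}^{\mathrm{end}}}
\newcommand{\powerset}{\mathscr P}
\newcommand{\one}{\mathbf 1}
\newcommand{\mainref}[1]{\textsuperscript{\normalfont\tiny\ref{#1}}}

\title[Modal validities of linear orders]{The Modal Validities of Linear Orders:\\ Classification and Undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the propositional modal validities, with parameters, of every linear
order under embeddings, monotone maps, condensations, and end-extensions,
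completing a classification begun by Wo\l oszyn. Under embeddings, the
$n$-element order has the logic of the frame $(\omega^{n+1},\le)$. We prove that
the logic of $(\omega^k,\le)$ is decidable for $k\le2$ and not recursively
axiomatizable for $k\ge3$, which answers a question of Shapirovsky.
\end{abstract}

\maketitle

A linear order can be changed by an embedding, a monotone map, a condensation, or
an end-extension. Each kind of map gives a meaning to possibility, and so assigns
to each order a set of valid propositional modal principles. Wo\l oszyn
\cite{WolLO} computed these validities for several families of orders. We compute
them, with parameters allowed, for all orders in all four categories.

The answer uses the following notions. A \emph{slot} of $W$ is a decomposition
$W=A+B$ in which $A$ is empty or has a maximum, and $B$ is empty or has a minimum.
Thus an $n$-element order has $n+1$ slots, and a nonempty order has one for each
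adjacent pair and one for each end at which it has an endpoint. An order is
\emph{rich} if every first-order sentence true in some linear order is true in
one of its open intervals $(a,b)$. Write $C_m$ and $C_\omega$ for the clusters
with $m$ and with $\aleph_0$ points, order products of frames coordinatewise, and
put
\[
\begin{aligned}
\Grid_k&=\Log(\omega^k,\le), &
\Grid_k^\circ&=\Log\bigl((\omega^k,\le)\times C_\omega\bigr),\\
\Bool_n&=\Log(\powerset(n),\subseteq), &
\PreBool_n&=\textstyle\bigcap_m\Log\bigl((\powerset(n),\subseteq)\times C_m\bigr).
\end{aligned}
\]
As in \cite{WolSets}, $\Lollipop$ is the logic of the frames consisting of one
point below a finite cluster.

\begin{maintheorem*}
The exact propositional modal validities of a linear order $W$, with parameters,
are as follows.
\begin{enumerate}
\item Under embeddings, if $W$ has exactly $k<\omega$ slots, they are $\Grid_k$
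when $W$ is finite and $\Grid_k^\circ$ when $W$ is infinite\mainref{thm:emb}.
These logics are pairwise distinct\mainref{prop:chain}. They are decidable for
$k\le2$\mainref{thm:decidable}. For $k\ge3$ they are $\Pi^0_1$-complete, and so
not recursively axiomatizable\mainref{thm:undecidable}. If $W$ has infinitely
many slots, the validities are \SFourTwo.

\item Under monotone maps, they are $\Lollipop$ if $W$ is empty, $\PreBool_{n-1}$
if $W$ has finite size $n\ge1$\mainref{thm:mon}, and \SFourTwo{} if $W$ is
infinite.

\item Under condensations, they are $\Bool_{n-1}$ if $W$ has finite size $n\ge1$.
They are \GrzTwo{} if $W$ is infinite and is a finite sum of ordinals and reversed
ordinals, and \SFourTwoOne{} for every other nonempty $W$\mainref{thm:cond}. For
non-scattered $W$, even the sentential validities are exactly
\SFourTwoOne\mainref{thm:cond-sent}.

\item Under end-extensions, they are \SFive{} if $W$ is nonempty and $(a,\infty)$
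is rich for every $a\in W$, and \SFour{} otherwise. The sentential validities are
\SFive{} if $W$ is rich, and \SFour{} otherwise\mainref{thm:end}. This category
admits modality elimination\mainref{thm:end-elim}.
\end{enumerate}
\end{maintheorem*}

The two \SFourTwo{} clauses are from \cite{WolLO}. The other cases with parameters
determined there are the dense orders without endpoints under embeddings (and the
empty order, where there are no parameters), the singleton under monotone maps,
the non-scattered orders under condensations, and the finite orders under
end-extensions. For end-extensions, that paper also shows that \SFive{} worlds
exist, observes that some infinite orders such as $\mathbb Q$ have logic \SFour,
and leaves the case of $\omega$ open. By clause (4), $\omega$ has logic \SFour{}
even sententially, and so does every scattered order.

Clause (1) shows that the description by frames cannot in general be replaced by
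a list of axioms. Already the validities of the two-element order are not
recursively enumerable. Together with \cite{WolLO}, the theorem also gives the
sentential validities of every order in three of the four categories. It does not
give those of all scattered orders under condensations, and we leave that problem
open.

\medskip

This work belongs to modal model theory \cite{HW}, in the setting of Kripke
categories \cite{WolSets}. Our upper bounds use the labelings and control
statements of \cite{HL,HLL}, and the railyard method of Hamkins \cite{Ham}. The
logics $\Grid_k$ have a separate history. Shapirovsky \cite{Sha} proved that they
have the finite model property, and asked whether they are decidable, or at least
recursively axiomatizable, for $k>1$. Clause (1) answers this for every $k$.
The closest undecidability result we know is the recent one for Medvedev's logic,
obtained from periodic tilings by Almeida and Knudstorp \cite{AK}, who also report
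an independent proof by Pawlowski. The frames there have unbounded dimension. Here
the dimension is fixed, and we reduce from the word problem for groups, by reading
the surface of a three-dimensional staircase as a null-homotopy. Such surfaces are
familiar from the theory of monomial ideals \cite{BPS}.

\section{Propositional modal validities in a Kripke category}

We work in ZFC. The categories $\LOemb$, $\LOmon$, and $\LOend$ have all linear
orders as worlds. Their arrows are, respectively, the embeddings, the weakly
increasing maps, and the embeddings onto initial segments. The category $\LOcond$
has the nonempty linear orders as worlds and the weakly increasing surjections as
arrows. We write $\eta$ for the order type of $\mathbb Q$, $A^*$ for the reverse
of $A$, and $A\cdot B$ for the sum of $B$ copies of $A$.

An \emph{assertion} is a sentence of the first-order modal language of $\le$,
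possibly with parameters. Quantifiers range over the current world, and
$\Diamond\theta(\bar a)$ holds at $U$ if $\theta(f(\bar a))$ holds at $V$ for some
arrow $f:U\to V$. We treat $\Box$ as $\neg\Diamond\neg$. Truth is invariant under
isomorphism.

\begin{definition}
$\Val_{\mathcal K}(W)$ is the set of propositional modal formulas that hold at $W$
in $\mathcal K$ under every substitution of assertions with parameters from $W$.
The set $\Valsent_{\mathcal K}(W)$ of \emph{sentential} validities is defined in
the same way without parameters.
\end{definition}

Frames are preorders. For a finite tuple $\bar a$ from $W$, the frame
$\Cone(W,\bar a)$ consists of the pairs $(U,f(\bar a))$ for arrows $f:W\to U$. One
pair accesses another if some arrow carries the first tuple to the second. We
usually denote the transported parameters by $\bar a$ again. A substitution with
parameters $\bar a$ turns this frame into a Kripke model with root $(W,\bar a)$.
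In particular, a normal logic is valid at $W$ if the instances of its axioms hold
throughout these cones.

A monotone map $\lambda$ between frames is a \emph{bounded morphism} if, whenever
$\lambda(x)\le v$, some $y\ge x$ has $\lambda(y)=v$. Pulling back a valuation
along a bounded morphism preserves truth. A \emph{labeling} of a finite frame $F$
above $W$ is a bounded morphism $\lambda:\Cone(W,\bar a)\to F$ whose fibres are
defined by assertions and which sends $W$ to a root of $F$. Every formula
refutable at that root then has an instance false at $W$.

Let $k^{\le h}$ be the tree of sequences from $\{0,\dots,k-1\}$ of length at most
$h$, and let $F^\top$ be $F$ with a new top point. We use the following
completeness theorems.

\begin{proposition}\label{prop:frames}
Each logic below is the logic of the indicated finite frames.
\begin{enumerate}
\item \SFour: the frames $k^{\le h}\times C_m$ \textup{(see \cite{CZ} and
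\cite[Section~3]{WolLO})}.
\item \SFive: the clusters $C_m$ \textup{(see \cite{CZ})}.
\item \GrzTwo: the frames $\powerset(n)$ \textup{(see \cite{MSS,WolGrz})}.
\item \SFourTwoOne: the frames $(\powerset(n)\times C_m)^\top$
\textup{(see \cite{IL} and \cite[Section~3]{WolLO})}.
\end{enumerate}
\end{proposition}

Each of these frames, and also $\powerset(n)\times C_m$, has its point-generated
subframes as root-preserving bounded morphic images. Its roots are exchanged by
automorphisms. So a formula refutable in it is refutable at any chosen root.

From \cite{WolLO} we use the following, besides the two \SFourTwo{} clauses quoted
in the main theorem.

\begin{proposition}[Wo\l oszyn]\label{prop:source}
\leavevmode
\begin{enumerate}
\item In $\LOemb$, on tuples $x_1<\dots<x_n$, every formula
$\Diamond\theta(\bar x)$ is equivalent to a finite disjunction of conjunctions of
finite upper bounds on the sizes of the $n+1$ open intervals determined by
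$\bar x$.
\item Every world of $\LOcond$ validates \SFourTwoOne{} with parameters.
\end{enumerate}
\end{proposition}

One dial serves for all four categories. A \emph{block} of a linear order is a
maximal convex set in which any two points have only finitely many points between
them. For $m\ge1$, put $d_m(X)=j$ if $X$ has a first block of size $j$ with
$1\le j<m$, and $d_m(X)=0$ otherwise. Each value is first-order definable. For
$1\le j\le m$ and any $X$, the orders $j$, $j+\eta+X$, and $j+\omega^*+X$ all have
value $j\bmod m$.

\section{The modal theory of linear orders and embeddings}

An embedding can enlarge each slot independently. We first describe the finite
models that result. Write $[N]=\{0,\dots,N\}$, and let $e_1,\dots,e_k$ be the unit
vectors.

\begin{definition}
A \emph{box} is a poset $B=[N_1]\times\dots\times[N_k]$. A point $q\in B$ is
\emph{inner} if $q_i<N_i$ for all $i$, and \emph{outer} otherwise. A
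\emph{$k$-grid model} over $B$ is a finite Kripke model whose poset of clusters is
$B$. It is \emph{thin} if all its inner clusters are singletons.
\end{definition}

\begin{lemma}\label{lem:transfer}
Let $X$ be a frame with root $x_0$, and let $\pi:X\to B$ be a bounded morphism
onto a box, with $\pi(x_0)=0$.
\begin{enumerate}
\item Suppose that $\varphi$ holds at $x_0$ in a model on $X$ in which the truth
at $x$ of each subformula $\Diamond\psi$ of $\varphi$ depends only on $\pi(x)$.
Then $\varphi$ holds at a root of a grid model over $B$. This model is thin if the
valuation is constant on each inner fibre of $\pi$.
\item Let $d:X\to C_m$. Suppose that for all $x\in X$, $q\ge\pi(x)$, and $j<m$
there is $y\ge x$ with $\pi(y)=q$ and $d(y)=j$. If $\varphi$ holds at a root of a
grid model over $B$ with clusters of size at most $m$, then $\varphi$ holds at
$x_0$ under a valuation depending only on $\pi$ and $d$. For thin models, the
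hypothesis is needed only for outer $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $V(x)$ be the set of variables of $\varphi$ true at $x$. Take the
pairs $\hat x=(\pi(x),V(x))$, preordered by their first coordinates, with the
evident valuation. By induction, each subformula holds at $x$ if and only if it
holds at $\hat x$. The only nontrivial step arises when $\psi$ holds at $y$ and
$\pi(y)\ge\pi(x)$. Choose $x'\ge x$ with $\pi(x')=\pi(y)$. Then $\Diamond\psi$
holds at $y$, hence at $x'$, hence at $x$.

For (2), choose surjections $\tau_q$ from $C_m$ onto the cluster at $q$, such that
$\tau_0(d(x_0))$ is the given root. Then $x\mapsto\tau_{\pi(x)}(d(x))$ is a
bounded morphism, and we pull back the valuation.
\end{proof}

The next lemma is a form of the finite model property, which for $\Grid_k$ is due
to Shapirovsky \cite{Sha}.

\begin{lemma}\label{lem:grid}
A formula is satisfiable in $\omega^k\times C_\omega$ if and only if it holds at a
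root of a $k$-grid model. For $k\ge1$, it is satisfiable in $\omega^k$ if and only
if it holds at a root of a thin $k$-grid model.
\end{lemma}

\begin{proof}
Both frames are isomorphic to all their point-generated subframes, so a
satisfiable $\varphi$ is satisfiable at the origin. For each subformula
$\Diamond\psi$, the points of $\omega^k$ at which it fails form an upward closed
set. By Dickson's lemma, this set has finitely many minimal elements. Let $N$
bound all coordinates of all these elements, and let $\pi$ truncate each
coordinate at $N$. Then Lemma~\ref{lem:transfer}(1) applies. In $\omega^k$ the
inner fibres are singletons.

Conversely, let $\pi$ be truncation to the given box and apply
Lemma~\ref{lem:transfer}(2). Use $d(x,j)=j\bmod m$ on $\omega^k\times C_\omega$,
and $d(x)=\sum_i x_i\bmod m$ on $\omega^k$.
\end{proof}

\begin{theorem}\label{thm:emb}
Suppose that $W$ has exactly $k<\omega$ slots. Then $\Val_{\LOemb}(W)=\Grid_k$ if
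$W$ is finite, and $\Val_{\LOemb}(W)=\Grid_k^\circ$ if $W$ is infinite.
\end{theorem}

\begin{proof}
Let $\bar a$ be any finite increasing tuple that includes all points bordering a
slot. Exactly $k$ of the open intervals determined by $\bar a$ are empty in $W$;
call them $I_1,\dots,I_k$. The others are infinite, since the least point of a
nonempty finite one would border a slot. Write $I^U$ for the interval
corresponding to $I$ in an extension $U$. For any box, the map
\[
\pi(U)=\bigl(\min(|I_i^U|,N_i)\bigr)_{1\le i\le k}
\]
is a bounded morphism on $\Cone(W,\bar a)$, with definable fibres and
$\pi(W)=0$.

Suppose that an instance of $\varphi$ holds at $W$. We may assume that its
parameters are such a tuple $\bar a$. Apply Proposition~\ref{prop:source}(1) to
the instances of the subformulas $\Diamond\psi$ of $\varphi$. Upper bounds on the
infinite intervals fail throughout the cone. So, if the $N_i$ are large enough,
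the truth of these instances depends only on $\pi(U)$. By
Lemma~\ref{lem:transfer}(1), $\varphi$ holds at a root of a $k$-grid model. If $W$
is finite, the members of an inner fibre are isomorphic over $\bar a$, and the
model is thin.

Conversely, suppose that $\varphi$ holds at a root of a $k$-grid model with
clusters of size at most $m$, and that the model is thin if $W$ is finite. If $W$
is infinite, choose an infinite interval $J$ determined by $\bar a$, and put
$d(U)=d_m(J^U)$. Inserting $j+\eta$ at the start of $J^U$ sets $d$ to any desired
value without changing $\pi$. If $W$ is finite, put
$d(U)=\sum_i d_m(I_i^U)\bmod m$. When $\pi(U)_i=N_i$, the same insertion in
$I_i^U$ sets $d$ without changing $\pi$. In both cases
Lemma~\ref{lem:transfer}(2) gives an instance of $\varphi$ true at $W$.

By Lemma~\ref{lem:grid}, a formula therefore has an instance true at $W$ exactly
when it is satisfiable in the stated frame. Apply this to negations.
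\end{proof}

Taking $W$ empty shows that the logic $\mathrm{S4.3}_{\mathrm{cap}}$ of
\cite{WolLO} is $\Log(\omega,\le)$.

The dimension of a grid can be detected by independent buttons, as in the
finite-gap lemma of \cite[Section~6]{WolLO}. For variables $b_1,\dots,b_k$, put
$\beta_i=\Diamond b_i$ and $\beta=\beta_1\wedge\dots\wedge\beta_k$, and let
\[
\Ind_k:=\beta\wedge\bigwedge_{i}\Box\Bigl(\beta\to
\Diamond\bigl(\neg\beta_i\wedge\bigwedge_{j\ne i}\beta_j\bigr)\Bigr).
\]
This holds at the origin of $\omega^k$ when $b_i$ is true exactly where the $i$th
coordinate is $0$.

\begin{lemma}\label{lem:corner}
Suppose that $\Ind_k$ holds at a root of a $k'$-grid model, and let $r$ be a
maximal cluster at which $\beta$ holds. Then $k\le k'$. If $k=k'$, then $r$ is
inner and, after a permutation of the coordinates, every $q\ge r$ satisfying
$\beta_i$ has $q_i=r_i$.
\end{lemma}

\begin{proof}
The formulas $\beta_i$ persist downward. For each $i$, some $q>r$ satisfies all
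$\beta_j$ with $j\ne i$. Choose $\sigma(i)$ with $r+e_{\sigma(i)}\le q$. These
$\beta_j$ hold at $r+e_{\sigma(i)}$, so $\beta_i$ fails there by the maximality of
$r$. Hence $\sigma$ is injective, and $\beta_i$ fails at every cluster above
$r+e_{\sigma(i)}$. All the claims follow.
\end{proof}

\begin{proposition}\label{prop:chain}
We have
\[
\SFive=\Grid_0^\circ\supsetneq\Grid_1\supsetneq\Grid_1^\circ\supsetneq\Grid_2
\supsetneq\Grid_2^\circ\supsetneq\cdots,
\]
and each of these logics occurs in Theorem~\ref{thm:emb}.
\end{proposition}

\begin{proof}
Any map $\omega\to C_\omega$ with all fibres infinite is a bounded morphism. So
there are surjective bounded morphisms
$\omega^k\times C_\omega\to\omega^k\to\omega^{k-1}\times C_\omega$, and these give
the inclusions. By Lemmas~\ref{lem:grid} and~\ref{lem:corner}, $\Ind_k$ is
satisfiable in $\omega^k$ but not in $\omega^{k-1}\times C_\omega$. The formula
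\[
\Ind_k\wedge\Box\bigl(\beta\to\Diamond(\beta\wedge p)\wedge
\Diamond(\beta\wedge\neg p)\bigr)
\]
is satisfiable in $\omega^k\times C_\omega$. It is not satisfiable in $\omega^k$,
since it forces the inner cluster $r$ to have two points. Finally,
$\eta+(k+1)+\eta$ has $k$ slots, and for $k\ge1$ so does the order with $k-1$
points.
\end{proof}

\section{The failure of decidability for embeddings}

By Lemma~\ref{lem:grid}, all the grid logics are co-recursively enumerable. They
are decidable whenever the size of a satisfying grid model can be bounded
computably. This is possible up to dimension two.

\begin{theorem}\label{thm:decidable}
The logics $\Grid_1$, $\Grid_2$, $\Grid_0^\circ$, $\Grid_1^\circ$, and
$\Grid_2^\circ$ are decidable.
\end{theorem}

\begin{proof}
We treat dimension two. In dimension one only the final deletion of rows is
needed, and $\Grid_0^\circ=\SFive$. We may assume that the formula $\varphi$ to be
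tested for satisfiability begins with $\Diamond$. Let $s$ be its number of
subformulas. In a grid model over $[N_1]\times[N_2]$, let $D(x,y)$ be the set of
subformulas $\Diamond\psi$ of $\varphi$ true in the cluster $(x,y)$. This set
decreases as $(x,y)$ increases. We seek a model with $\varphi\in D(0,0)$. After
identifying points of a cluster that agree on the variables of $\varphi$, we may
assume that clusters have at most $2^s$ points. Two operations preserve this
bound, thinness, and the set $D(0,0)$.

\emph{Repeating a row.} Immediately below a row, insert a new row containing a
copy of one point from each of its clusters. Sending copies to their originals is
a bounded morphism.

\emph{Splicing.} Suppose that column $i$ of a model $M$ and column $j$ of a model
$M'$ carry the same sequence of values of $D$. Place the columns of $M$ before $i$
to the left of the columns of $M'$ from $j$ onward. Every point keeps its true
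subformulas. This is clear in the right part. In the left part it follows by
induction, because $\Diamond\psi$ holds at $(x,y)$ exactly when either $\psi$
holds at a point above $(x,y)$ in the left part, or $\Diamond\psi\in D(i,y)$. Here
the preserved set is the $D(0,0)$ of $M$. Rows can be spliced in the same way.

Take a model with $N_1$ least, and subject to this with $N_2$ least. Suppose that
columns $i<j$ have the same \emph{set} of values of $D$. They then run through the
same chain of sets in the same order, and differ only in multiplicities. Repeating
rows in two ways gives models $M,M'$ in which column $i$ of $M$ agrees with column
$j$ of $M'$. Splicing reduces $N_1$, a contradiction. Thus $N_1<2^{2^s}$.

No two consecutive rows carry the same sequence of values, since otherwise
splicing would delete one of them. Along each column, $D$ changes at most $s$
times. Hence $N_2\le s(N_1+1)$, and only finitely many models need to be checked.
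\end{proof}

In dimension three, a modal formula can assert that a given loop bounds a disc.
Call a finite simplicial complex $K$ \emph{marked} if it comes with a simplicial
circle $\Gamma\subseteq K$, divided by three vertices into arcs
$\Gamma_1,\Gamma_2,\Gamma_3$, each of which is a full subcomplex of $K$.

\begin{lemma}\label{lem:word}
The set of marked complexes in which $\Gamma$ is null-homotopic is
$\Sigma^0_1$-hard.
\end{lemma}

\begin{proof}
By the Novikov--Boone theorem, the halting problem reduces to deciding whether a
word $w$ is trivial in a finitely presented group \cite[Chapter~12]{Rot}.
Triangulate the mapping cylinder of a loop representing $w$ in the presentation
complex, and let $\Gamma$ be its free end. Divide $\Gamma$ into three arcs, and
subdivide barycentrically to make them full. Then $\Gamma$ is null-homotopic
exactly when $w=1$.
\end{proof}

Fix a marked complex $K$. A \emph{colour} is a triple $c=(v,J,\varepsilon)$, where
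$v$ is a vertex of $K$, $J\subsetneq\{1,2,3\}$, $v\in\Gamma_i$ for all $i\in J$,
and $\varepsilon\in(\mathbb Z/4\mathbb Z)^3$. We call $c$ an \emph{$i$-colour} if
$i\in J$. A set $S$ of colours is \emph{admissible} if:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $|S|\ne2$;
\item if $1\le|S|\le6$, then the vertices of the colours in $S$ span a simplex of
$K$;
\item if $|S|\ge2$, then there is no $i$ for which $S$ contains exactly one
$i$-colour.
\end{enumerate}

\begin{definition}
A \emph{filling} is a finite downward closed set $P\subseteq\omega^3$, with a
colour $(v(p),J(p),\varepsilon(p))$ assigned to each maximal point $p$, such that:
\begin{enumerate}
\item for each $q\in P$, the set $S(q)$ of colours of the maximal points $p\ge q$
is admissible;
\item $p_i=0$ whenever $i\in J(p)$;
\item each two-element subset of $\{1,2,3\}$ equals $J(p)$ for some $p$.
\end{enumerate}
\end{definition}

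Below, $|q|=q_1+q_2+q_3$, $\one=(1,1,1)$, and $p\wedge q$ is the coordinatewise
minimum.

\begin{lemma}\label{lem:fill}
If $\Gamma$ is null-homotopic in $K$, then there is a filling.
\end{lemma}

\begin{proof}
Let $\Delta=\{u\in\mathbb R_{\ge0}^3:|u|=1\}$. There is a continuous map
$f:\Delta\to K$ sending the side $u_i=0$ into $\Gamma_i$ for each $i$. The open
stars of the vertices cover $K$. By the Lebesgue number lemma, there is $n\ge1$
such that $f$ maps each closed sup-norm ball of radius $2/n$ in $\Delta$ into an
open star. Let $P=\{q:|q|\le n\}$. For $|p|=n$, choose $v(p)$ whose open star
contains the image of the ball about $p/n$, and put
\[
J(p)=\{i:p_i=0\},\qquad \varepsilon(p)=p\bmod4.
\]
If $p_i=0$, the open star of $v(p)$ meets $\Gamma_i$, so $v(p)\in\Gamma_i$. Thus
these triples are colours. Conditions (2) and (3) are immediate.

Let $q\in P$ and $h=n-|q|$. The maximal points above $q$ are the points $q+y$ with
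$|y|=h$. For $h=0,1,2$ there are $1,3,6$ of them, with distinct values of
$\varepsilon$. For $h\ge3$, at least ten values of $\varepsilon$ occur. This gives
(a). If $|S(q)|\le6$, then $h\le2$, so these points are within distance $2$ of one
another. The open stars of their vertices therefore have a common point, which
gives (b). Finally, suppose that $h\ge1$ and that $S(q)$ contains an $i$-colour.
Then $q_i=0$. If $j,l$ are the other two indices, then $q+he_j$ and
$q+(h-1)e_j+e_l$ carry distinct $i$-colours. This gives (c).
\end{proof}

For the converse we identify a poset with its order complex. We use two standard
facts: pointwise comparable monotone maps are homotopic, and deleting a vertex
with contractible link preserves homotopy type \cite[Section~10]{Bj}.

\begin{lemma}\label{lem:null}
If there is a filling, then $\Gamma$ is null-homotopic in $K$.
\end{lemma}

\begin{proof}
Let $P$ be a filling, and consider its surface
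\[
\partial P=\{q\in P:q+\one\notin P\}.
\]
We map $\partial P$ to $K$, show that $\partial P$ is contractible, and find a
loop in it whose image is homotopic to $\Gamma$.

\emph{The map.} First suppose that $q\in P$ and $q+e_i\notin P$ for some $i$. The
maximal points above $q$ form an antichain in the plane $x_i=q_i$. List them so
that one of the other coordinates increases and the remaining one decreases. The
meet of two consecutive points lies below no other maximal point, so by (a) the
two have the same colour. Hence $|S(q)|=1$.

Now let $q\in\partial P$. Every maximal $p\ge q$ agrees with $q$ in some
coordinate. At most three such $p$ agree with $q$ in two or more coordinates,
since each of the three axis-parallel rays from $q$ contains at most one maximal
point. Those that agree with $q$ only in coordinate $i$ lie above
$q'=q+\one-e_i$. As $q'+e_i\notin P$, they all have the same colour. Therefore
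$|S(q)|\le6$. By (b), the vertices of these colours span a simplex $V(q)$ of $K$.
The assignment $V$ reverses order, so it defines a simplicial map $g$ from
$\partial P$ to the barycentric subdivision of $K$.

\emph{Contractibility.} The poset $P$ has a least element, so it is contractible.
Delete the points of $P\setminus\partial P$ one at a time, in order of increasing
$|q|$. These points form a downward closed set. So, when $q$ is deleted, no point
below it remains and all points above it do. Its link is therefore
$P_{>q}=\{x\in P:x>q\}$. Since $q+\one\in P$, the map $x\mapsto x\wedge(q+\one)$
sends $P_{>q}$ into itself, and
\[
x\ \ge\ x\wedge(q+\one)\ \le\ q+\one.
\]
Thus the link is contractible. It follows that $\partial P$ is contractible.

\emph{The loop.} For $l=1,2,3$, let $z_l$ be a maximal point with
$J(z_l)=\{1,2,3\}\setminus\{l\}$. It lies on the $l$th axis, and $v(z_l)$ is the
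common vertex of the two arcs other than $\Gamma_l$. List the maximal elements of
$P_3=\{q\in P:q_3=0\}$ as $u^0,\dots,u^t$, with increasing second coordinate.
Then $u^0=z_1$ and $u^t=z_2$.

We claim that each $u^s$ is maximal in $P$ and has a $3$-colour. This holds for
$u^0$. Assume it for $u^s$, and let $q=u^s\wedge u^{s+1}$. All points with a
$3$-colour lie in $P_3$, so the only possible ones above $q$ are $u^s$ and
$u^{s+1}$. If the claim failed for $u^{s+1}$, a maximal point of $P$ above
$u^{s+1}$ would have a colour that is not a $3$-colour. Then $S(q)$ would have at
least two members and exactly one $3$-colour, contrary to (c). This proves the
claim.

The point $q=u^s\wedge u^{s+1}$ belongs to $\partial P$, because $q+e_1+e_2$ lies
below no maximal element of $P_3$. So
\[
u^0\ \ge\ u^0\wedge u^1\ \le\ u^1\ \ge\ \cdots\ \le\ u^t
\]
is a path in $\partial P$. The map $g$ sends its segment from $u^s$ to $u^{s+1}$
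into the simplex $V(q)$. The image of this segment is therefore homotopic, with
fixed endpoints, to the possibly degenerate edge from $v(u^s)$ to $v(u^{s+1})$.
That edge lies in $\Gamma_3$, which is full. Since $\Gamma_3$ is an arc, the image
of the whole path is homotopic with fixed endpoints to $\Gamma_3$, traversed from
$v(z_1)$ to $v(z_2)$.

The other two coordinate planes give paths from $z_2$ to $z_3$ and from $z_3$ to
$z_1$ in the same way. The three paths form a loop in the contractible space
$\partial P$, and its image under $g$ is homotopic to $\Gamma$.
\end{proof}

\begin{theorem}\label{thm:undecidable}
For every $k\ge3$, the logics $\Grid_k$ and $\Grid_k^\circ$ are
$\Pi^0_1$-complete. In particular, neither is recursively axiomatizable.
\end{theorem}

\begin{proof}
Only hardness remains to be proved. Given a marked complex $K$, take a variable
$t_c$ for each colour $c$. For a set $S$ of colours, put
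\[
\See_S:=\bigwedge_{c\in S}\Diamond t_c\wedge\bigwedge_{c\notin S}\neg\Diamond t_c.
\]
Let $\varphi_K$ be the conjunction of $\Ind_k$ and the following formulas:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Box\bigvee\{\See_S:S\text{ is admissible}\}$;
\item $\Box(\Diamond t_c\to\Diamond\See_{\{c\}})$, for each colour $c$;
\item $\Box(t_c\to\beta_i)$, for each $c=(v,J,\varepsilon)$ and each
$i\in J\cup\{4,\dots,k\}$;
\item $\Box\bigl(\beta\to\bigvee\{\Diamond t_c:c\text{ has second entry }J\}\bigr)$,
for each two-element set $J\subseteq\{1,2,3\}$.
\end{enumerate}

Suppose that there is a filling. On $\omega^k$, make $b_i$ true exactly where the
$i$th coordinate is $0$. Make $t_c$ true exactly at the points $(p,0,\dots,0)$,
where $p$ is a maximal point of colour $c$. The empty set is admissible, and
$\beta$ holds only at the origin, so $\varphi_K$ holds at the origin. Thus
$\varphi_K$ is satisfiable in $\omega^k$, and hence in
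$\omega^k\times C_\omega$.

Conversely, suppose that $\varphi_K$ is satisfiable in either frame. By
Lemma~\ref{lem:grid}, it holds at a root of a $k$-grid model. Choose $r$ as in
Lemma~\ref{lem:corner}, pass to the submodel above $r$, and translate $r$ to the
origin. Now $\beta$ holds at the origin, and $\beta_i$ can hold at $q$ only if
$q_i=0$. Let $S(q)$ be the set of $c$ such that $\Diamond t_c$ holds at $q$, and
let $P=\{q:S(q)\ne\varnothing\}$. This is a finite downward closed set. By (iii),
it lies in $\omega^3\times\{0\}^{k-3}$. By (ii), $S(p)$ is a singleton for each
maximal $p\in P$, and we take its member as the colour of $p$. Again by (ii),
$S(q)$ is exactly the set of colours of the maximal points above $q$. Formulas
(i), (iii), and (iv) now give the three conditions on a filling.

By Lemmas~\ref{lem:fill} and~\ref{lem:null}, $\neg\varphi_K$ therefore belongs to
either logic exactly when $\Gamma$ is not null-homotopic. The formula $\varphi_K$
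is computable from $K$, so Lemma~\ref{lem:word} completes the proof.
\end{proof}

Since \SFourTwo{} is decidable, we obtain the exact boundary.

\begin{corollary}
$\Val_{\LOemb}(W)$ is recursively axiomatizable if and only if $W$ has at most two
slots or infinitely many, and it is then decidable.
\end{corollary}

\section{The modal theory of linear orders and monotone maps}

Under monotone maps, accessibility depends only on which parameters have been
identified. For parameters $a_0\le\dots\le a_n$ in a world $U$, write
\[
\operatorname{eq}(U,\bar a)=\{i<n:a_i=a_{i+1}\}\in\powerset(n).
\]

\begin{theorem}\label{thm:mon}
If $W$ has finite size $n+1$, then $\Val_{\LOmon}(W)=\PreBool_n$. Also
$\Val_{\LOmon}(\varnothing)=\Lollipop$.
\end{theorem}

\begin{proof}
Let $a_0<\dots<a_n$ enumerate $W$. Its cone consists of all orders with a weakly
increasing $(n+1)$-tuple. We claim that $(U,\bar b)$ accesses $(V,\bar c)$ exactly
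when $\operatorname{eq}(U,\bar b)\subseteq\operatorname{eq}(V,\bar c)$. The
condition is clearly necessary. If it holds, send $u\in U$ to $c_i$ for the
greatest $i$ with $b_i\le u$, and to $c_0$ if there is no such $i$. This map is
monotone and sends $\bar b$ to $\bar c$.

Thus the poset of clusters of the cone is the box $\powerset(n)\cong[1]^n$. Apply
Lemma~\ref{lem:transfer} with $\pi=\operatorname{eq}$ and
$d(U,\bar b)=d_m((b_n,\infty))$. Every pair of values of $\pi$ and $d$ occurs. So
a formula has an instance true at $W$ exactly when it holds at a root of a grid
model over $[1]^n$. The frames of these models include the frames
$\powerset(n)\times C_m$, and each is a bounded morphic image of one of them. The
first claim follows.

The cone of $\varnothing$ consists of $\varnothing$ below a single cluster of all
nonempty orders. Apply Lemma~\ref{lem:transfer} with the box $[1]$ and $d=d_m$.
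The thin models over $[1]$ are exactly the models on lollipop frames.
\end{proof}

\section{The modal theory of linear orders and condensations}

Choosing a point in each fibre embeds the image of a condensation into its domain.
So a suborder type that has been lost can never reappear. For the exact logic of
non-scattered orders, \cite{WolLO} uses the loss of $\eta$ as a button. We use the
loss of much smaller orders.

A \emph{monomial} is a finite product of factors $\omega$ and $\omega^*$,
including the empty product $1$. Monomials are \emph{indivisible}: if one embeds
in a union of finitely many subsets of an order, then it embeds in one of them.
Indeed, this is clear for $\omega$ and $\omega^*$. It passes to $A\cdot B$ by
applying it first inside each copy of $A$ and then to $B$.

\begin{lemma}\label{lem:definable}
For every monomial $Z$, there is a modal formula $E_Z(x,y)$ expressing in
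$\LOcond$ that $Z$ embeds in $(x,y)$. There are also modal formulas expressing
that $Z\cdot\omega$ embeds in $(x,\infty)$, and that it embeds in the whole order.
\end{lemma}

\begin{proof}
Let $E_1(x,y)$ be $\exists z\,(x<z<y)$. Define $E_{Z\cdot\omega}(x,y)$ as
\[
\Diamond\Bigl(x<y\wedge\forall u\,\bigl(x\le u<y\to
\exists v\,(u<v<y\wedge E_Z(u,v))\bigr)\Bigr),
\]
and define $E_{Z\cdot\omega^*}$ symmetrically. If this formula holds, then in some
quotient the interval $(x,y)$ contains $\omega$ successive copies of $Z$. These
lift to the original interval. Conversely, given a copy of $Z\cdot\omega$ in
$(x,y)$, collapse to one point all $z\le y$ that lie above the entire copy. The
resulting quotient is a witness.

For $(x,\infty)$, assert the following to be possible: some $u\ge x$ is
non-maximal, and for every non-maximal $u\ge x$ there is a non-maximal $v>u$ with
$E_Z(u,v)$. The proof is the same, collapsing all points above the copy if there
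are any. For the whole order, omit the conditions $u\ge x$.
\end{proof}

\begin{lemma}\label{lem:cond-dial}
If $\omega^*+\omega^*$ embeds in an initial segment $(-\infty,y]$, then this
segment condenses onto $j+\omega^*$ for every finite $j\ge1$.
\end{lemma}

\begin{proof}
Let $y_0>y_1>\cdots$ be the upper copy of $\omega^*$. Collapse $[y_0,y]$ and each
$[y_{t+1},y_t)$ to a point. The remaining initial segment is infinite, so it can
be divided into $j$ nonempty convex pieces. Collapse each of these.
\end{proof}

Call an order \emph{piecewise ordinal} if it is a finite sum of ordinals and
reversed ordinals. This class is closed under suborders and finite sums. The next
two lemmas are close to known results on equimorphy of chains; compare
\cite[Sections~2 and~3]{LPW}. We prove them in the form that we need.

\begin{lemma}\label{lem:structure}
An order that is not piecewise ordinal embeds $\omega^*\cdot\omega$ or
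$\omega\cdot\omega^*$.
\end{lemma}

\begin{proof}
Suppose that $L$ embeds neither. Let $\hat L\supseteq L$ be a complete order with
endpoints, so that $\hat L$ is compact in the order topology. For each
non-minimal $x\in\hat L$ there is $y<x$ such that $L\cap(y,x)$ is well-ordered.
Otherwise, choose a descending sequence in $L$ below $x$, then another between its
first term and $x$, and so on; this produces $\omega^*\cdot\omega$. Symmetrically,
for each non-maximal $x$ there is $z>x$ such that $L\cap(x,z)$ is reverse
well-ordered. Thus every point of $\hat L$ has a convex open neighbourhood whose
intersection with $L$ is piecewise ordinal. Finitely many of these cover $\hat L$,
so $L$ is piecewise ordinal.
\end{proof}

\begin{lemma}\label{lem:stabilize}
If $W_0$ is piecewise ordinal, then in any sequence of condensations
$(W_0,\bar a_0)\to(W_1,\bar a_1)\to\cdots$ carrying finite tuples, all but
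finitely many terms are isomorphic.
\end{lemma}

\begin{proof}
Every $W_n$ is piecewise ordinal. Discarding finitely many terms, we may assume
that no further parameters are identified. Each condensation then has a section
sending $\bar a_{n+1}$ to $\bar a_n$. Composing these sections gives sets
$W_0=X_0\supseteq X_1\supseteq\cdots$ with $(W_n,\bar a_n)\cong(X_n,\bar a_0)$.
Divide $W_0$ into finitely many convex pieces, each well-ordered or reverse
well-ordered, so that each parameter forms a piece by itself. Within each piece,
the order type of the trace of $X_n$ is eventually constant, because there is no
infinite descending sequence of ordinals.
\end{proof}

\begin{theorem}\label{thm:cond}
For every nonempty linear order $W$,
\[
\Val_{\LOcond}(W)=
\begin{cases}
\Bool_n&\text{if $W$ has finite size $n+1$},\\
\GrzTwo&\text{if $W$ is infinite and piecewise ordinal},\\
\SFourTwoOne&\text{otherwise}.
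\end{cases}
\]
\end{theorem}

\begin{proof}
For any $a_0<\dots<a_n$ in $W$, the map $\operatorname{eq}$ is a labeling of
$\powerset(n)$ above $W$. Indeed, collapsing $[a_i,a_{i+1}]$ adds just $i$ to its
value. If $\bar a$ enumerates $W$, this value determines the quotient up to
isomorphism over $\bar a$. This proves the first case.

In the second case such labelings exist for all $n$, so the validities are
contained in \GrzTwo. Suppose that an instance of the Grzegorczyk axiom
\[
\Box\bigl(\Box(\theta\to\Box\theta)\to\theta\bigr)\to\theta
\]
fails somewhere in the cone. Then $\theta$ fails there, and every further world at
which $\theta$ fails satisfies $\Diamond(\theta\wedge\Diamond\neg\theta)$. This
yields an infinite sequence of condensations along which the truth value of
$\theta$ alternates, contrary to Lemma~\ref{lem:stabilize}. The axiom
$\mathrm{.2}$ holds throughout the cone by Proposition~\ref{prop:source}(2). So
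\GrzTwo{} is valid.

In the third case the lower bound is Proposition~\ref{prop:source}(2). By
Lemma~\ref{lem:structure} and symmetry, we may assume that $W$ contains a copy of
$\omega^*\cdot\omega$. Given $n$ and $m$, choose $a_0<\dots<a_n$ in the first
summand of this copy. For $U$ in the cone, let $Y_U=(a_n,\infty)$, and put
\[
\lambda(U)=
\begin{cases}
\bigl(\operatorname{eq}(U,\bar a),\,d_m(Y_U)\bigr)
 &\text{if $\omega^*\cdot\omega$ embeds in $Y_U$},\\
\top&\text{otherwise}.
\end{cases}
\]
This map is monotone and sends $W$ to a root of $(\powerset(n)\times C_m)^\top$.
Its fibres are definable by Lemma~\ref{lem:definable}. Every world accesses a
singleton, which has label $\top$.

Suppose that $\lambda(U)\ne\top$. Collapsing intervals $[a_i,a_{i+1}]$ enlarges
the first coordinate as desired, and leaves $Y_U$ unchanged. Next, let $y$ be the
top of the second summand of a copy of $\omega^*\cdot\omega$ in $Y_U$. By
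Lemma~\ref{lem:cond-dial}, we can condense $(a_n,y]$ onto $j+\omega^*$, leaving
everything else unchanged. This sets the second coordinate to $j\bmod m$, and a
copy of $\omega^*\cdot\omega$ survives above $y$. Hence $\lambda$ is a labeling,
and Proposition~\ref{prop:frames}(4) gives the upper bound.
\end{proof}

When enough monomials are present, they can replace the parameters.

\begin{theorem}\label{thm:cond-sent}
If $W$ embeds $(\omega^i)^*\cdot\omega^i$ for every finite $i$, then
$\Valsent_{\LOcond}(W)=\SFourTwoOne$. In particular, this holds for every
non-scattered $W$.
\end{theorem}

\begin{proof}
Only the upper bound needs proof. Fix $n\ge2$ and $m\ge1$, and put
\[
Z_0=\omega^*\cdot\omega,\qquad
Z_i=(\omega^i)^*\cdot\omega^{n+1-i}\quad(1\le i\le n).
\]
All of these embed in $W$, and $Z_0$ embeds in each of them. Let $i,j\ge1$. A
well-ordered subset of $(\omega^i)^*\cdot\omega^j$ meets each summand in a finite
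set, so it has type at most $\omega^j$. A reverse well-ordered subset meets only
finitely many summands, so it does not contain $(\omega^{i+1})^*$. Consequently,
for $l\ge1$, the order $Z_l$ embeds in no $Z_i$ with $i\ne l$.

Put $\lambda(U)=\top$ if $Z_0$ does not embed in $U$, and otherwise put
\[
\lambda(U)=\bigl(\{1\le i\le n:Z_i\text{ does not embed in }U\},\ d_m(U)\bigr).
\]
This map is monotone and sends $W$ to a root. Its fibres are defined by sentences,
by Lemma~\ref{lem:definable}, and $\top$ is always accessible. It remains to prove
the following. If $A\subseteq\{0,\dots,n\}$ contains $0$, if $U$ contains a copy
$X_i$ of $Z_i$ for each $i\in A$, and if $1\le j\le m$, then $U$ has a quotient
with dial value $j\bmod m$ that embeds $Z_i$ exactly for $i\in A$.

Choose $y_i\in X_i$ with a copy of $\omega^*+\omega^*$ below it. Let
$y=\min_{i\in A}y_i$ and $X=(y,\infty)\cap\bigcup_{i\in A}X_i$. Each $Z_i$ embeds
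in all its nonempty final segments, so $Z_i$ embeds in $X$ for $i\in A$. Let $Q$
be the quotient of $(y,\infty)$ obtained by identifying $u<v$ whenever
$(u,v]\cap X=\varnothing$. The quotient map is injective on $X$. By
Lemma~\ref{lem:cond-dial}, $U$ condenses onto $V=j+\omega^*+Q$. This order has the
required dial value, and it embeds $Z_i$ for each $i\in A$.

Suppose that $Z_l$ embeds in $V$, where $l\ge1$. It does not embed in
$j+\omega^*$, so by indivisibility it embeds in $Q$. Since $2\cdot Z_l\cong Z_l$,
we obtain an increasing family, indexed by $Z_l$, of pairs $u<v$ whose members all
lie in distinct classes. Choosing a point of $X$ in each interval $(u,v]$ embeds
$Z_l$ in $X$. By indivisibility again, $Z_l$ embeds in some $X_i$ with $i\in A$,
and therefore $l=i\in A$. Thus $\lambda$ is a labeling, and
Proposition~\ref{prop:frames}(4) applies. Finally, a non-scattered order embeds
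every countable order.
\end{proof}

\section{The modal theory of linear orders and end-extensions}

Up to isomorphism, the arrows of $\LOend$ are the inclusions $W\to W+T$, so the
composition method applies. Write $\equiv_n$ for agreement on first-order formulas
of quantifier rank at most $n$. For a fixed number of parameters, it has finitely
many classes, each defined by a single formula. It is preserved by ordered sums,
and any two finite orders with at least $2^n$ points are $\equiv_n$-equivalent;
see \cite[Chapters~6 and~13]{Ros}.

\begin{theorem}\label{thm:end-elim}
In $\LOend$, every modal formula is equivalent to a first-order formula.
\end{theorem}

\begin{proof}
By induction, it suffices to treat $\Diamond\theta(\bar x)$, where $\theta$ is
first-order of rank at most $n$. If $(W,\bar a)\equiv_n(W',\bar a')$, then
$(W+T,\bar a)\equiv_n(W'+T,\bar a')$ for every $T$. So $\Diamond\theta$ defines a
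union of $\equiv_n$-classes.
\end{proof}

In a rich order, every extension can be undone up to $\equiv_n$. The argument is
the usual one for the minimal ideal of a finite monoid.

\begin{lemma}\label{lem:return}
If $U$ is rich, then for all $n$ and $T$ there is $T'$ with $U+T+T'\equiv_nU$.
\end{lemma}

\begin{proof}
Let $M$ be the finite monoid of $\equiv_n$-classes under ordered sum, written
multiplicatively. Choose $z\in M$ with $|zM|$ least. Some interval of $U$ has
class $z$, so the class of $U$ has the form $u=azb$. Since $uM\subseteq a(zM)$,
the size $|uM|$ is also least. If $t$ is the class of $T$, then
$utM\subseteq uM$, and minimality gives $utM=uM$. In particular, $u\in utM$.
\end{proof}

In an order that is not rich, an omitted interval can mark the place where a code
begins. This extends the railyard construction for finite orders in
\cite[Section~9]{WolLO}, from which we take the use of finite blocks as codes and
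of a default branch when there is no first code. We use the reversed dial
$d_m^*(X)=d_m(X^*)$. For $1\le j\le m$, appending $\omega+\eta+j$ sets it to
$j\bmod m$.

\begin{lemma}\label{lem:railyard}
If $W$ is not rich, then every frame $k^{\le h}\times C_m$ has a labeling above
$W$ in $\LOend$ by sentences.
\end{lemma}

\begin{proof}
Choose a sentence $\chi$, of rank $n$ say, that holds in some order $X$ but in no
interval $(a,b)$ of $W$. Shrinking each finite block of $X$ of size greater than
$2^n$ to size $2^n$ preserves $\chi$. So we may assume that the finite blocks of
$1+X+1$ have size at most $N=2^n+2$.

For $i<k$, call a point $x$ a \emph{signal of value $i$} if:
\begin{enumerate}
\item $\chi$ holds in $(a,b)$ for some $a<b\le x$;
\item $x$ is the first point of a block of size $N+1+i$, and this block is not the
last block of the order.
\end{enumerate}
This property is first-order, and $W$ has no signals. An end-extension of $U$
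preserves condition (1) at points of $U$, and preserves every block of $U$ except
possibly a last one. Hence the signals of $U$ remain signals, with the same
values, and all new signals lie above them.

If the appended tail begins with $\omega$, then no point of $U$ becomes a new
signal, since a finite last block of $U$ is absorbed into an infinite block. It
follows that appending
\[
\omega+(1+X+1)+\eta+(N+1+i)+\eta
\]
creates exactly one new signal, of value $i$. Appending $\omega+\eta+j$ creates
none.

Define the \emph{address} of $U$ as follows. Read the values of its least signal,
its next signal, and so on, stopping after $h$ values or when no signals remain.
If at some earlier stage signals remain but there is no least one, complete the
sequence with zeros to length $h$. The address is a first-order definable element
of $k^{\le h}$, and the address of $W$ is empty. An address of length $h$ is
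preserved by end-extensions. An address of length less than $h$ lists all the
signals, so an end-extension can only prolong it, and the displayed tail prolongs
it by any one chosen digit. The dial $d_m^*$ can then be set without changing the
address. Thus the address and $d_m^*$ together give the required labeling.
\end{proof}

\begin{theorem}\label{thm:end}
Let $W$ be a linear order.
\begin{enumerate}
\item $\Valsent_{\LOend}(W)$ is \SFive{} if $W$ is rich, and \SFour{} otherwise.
\item $\Val_{\LOend}(W)$ is \SFive{} if $W$ is nonempty and $(a,\infty)$ is rich
for every $a\in W$, and \SFour{} otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
The logic \SFour{} is always valid. The dial $d_m^*$ labels $C_m$ above every
world, so the validities are always contained in \SFive. If $W$ is not rich,
Lemma~\ref{lem:railyard} and Proposition~\ref{prop:frames}(1) show that its
validities are exactly \SFour, with or without parameters. This includes the empty
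order. If some $(a,\infty)$ is not rich, the same labelings relativized to
$(a,\infty)$ give $\Val_{\LOend}(W)=\SFour$.

Suppose that $W$ is rich, and let $\theta$ be a sentence. By
Theorem~\ref{thm:end-elim}, we may take it to be first-order, of rank $n$ say.
Every end-extension $U$ of $W$ is rich. If $U+T$ satisfies $\Box\theta$, choose
$T'$ by Lemma~\ref{lem:return}. Then $\theta$ holds in $U+T+T'$, and hence in $U$.
So $\Diamond\Box\theta\to\theta$ holds throughout the cone, and \SFive{} is
sententially valid.

Finally, suppose that $W$ is nonempty and that every $(a,\infty)$ is rich. Given
an assertion $\theta(\bar a)$, choose $a\in W$ at least as large as all its
parameters. In every end-extension $U$ of $W$, the segment $(a,\infty)$ is rich.
Applying Lemma~\ref{lem:return} to this segment gives, for all $n$ and $T$, a tail
$T'$ with $(U+T+T',\bar a)\equiv_n(U,\bar a)$. The preceding argument now applies
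to $\theta(\bar a)$.
\end{proof}

\begin{corollary}
Every scattered order, including $\omega$, and every dense order has exactly the
validities \SFour{} in $\LOend$, with or without parameters. Some countable order
has exactly the validities \SFive{} with parameters, and some countable order has
\SFive{} sententially but only \SFour{} with parameters.
\end{corollary}

\begin{proof}
No interval of a scattered order is a nonempty dense order without endpoints, and
no open interval of a dense order is a singleton. So these orders are not rich.
Now choose countable orders $X_n$ such that each sentence satisfiable in a linear
order holds in infinitely many of them, and let $R=\sum_{n<\omega}(1+X_n)$. Every
segment $(a,\infty)$ of $R$ is rich. The order $R+1$ is rich, but the segment
above its maximum is not.
\end{proof}

\end{document}
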